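\documentclass{amsart}
\usepackage{amssymb}
\def\E{{\mathbf E}}
\def\Prob{{\mathbf P}}
\def\Ent{{\mathbf H}}
\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{fact}[subsection]{Fact}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[subsection]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}

\begin{document}
\title[Sharp structure theorems for incomplete sets]
{Sharp structure theorems for incomplete sets in abelian groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A subset of an abelian group $G$ of order $n$ is incomplete if its subset
sums do not cover $G$. Under a condition on the prime factors of $n$, Vu
showed that a large incomplete set is nice, that is, complete inside some
maximal subgroup. We determine the exact size at which this is forced, for
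every sufficiently large group of composite order. The main tool is a
structure theorem for incomplete sets of arbitrary size: for each such set
$A$ there is a non-trivial character $\chi$ with
$\sum_{a\in A}\|\chi(a)\|=O(\log n)$. This order of magnitude is best possible.
\end{abstract}
\maketitle

\section{Introduction}

For a subset or a finite sequence $A$ in an abelian group $G$ of order $n$, put
$$S_A:=\Big\{\sum_{a\in B}a \;\Big|\; B\subset A\Big\},$$
the empty sum included. We call $A$ \emph{complete} when $S_A=G$, and
\emph{incomplete} when it is not.

\medskip
\emph{Example.} In $Z_{15}$ the set $\{0,\pm1,\pm2,\pm3\}$ is incomplete
because its elements are small. The set $\{0,3,6,9,12,1\}$ is incomplete
because it nearly lies in a subgroup.
\medskip

The largest size of an incomplete set is known for every group, through work
of Diderrich, Mann, Wou, Dias da Silva, Hamidoune, Gao, Freeze and
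Geroldinger. We record the bounds that we need. For the first see
\cite[Theorem 1.1]{Vu} or \cite{FGG}; the second is from \cite{DH}.

\begin{theorem}\label{old}
\begin{itemize}
\item If $n$ is composite with least prime factor $p$, then an incomplete
subset of $G$ has at most $n/p+p-1$ elements.
\item If $p$ is prime and $B\subset Z_p$, then the sums of $k$ distinct
elements of $B$ take at least $\min\{p,k(|B|-k)+1\}$ values. In particular, an
incomplete subset of $Z_p$ has at most $s_p:=\lfloor\sqrt{4p-7}\rfloor$
elements.
\end{itemize}
\end{theorem}

Vu \cite{Vu} showed that large incomplete sets resemble the second set in the
example, and asked for the best bound that guarantees this. Our subject is
therefore the question
\medskip

\centerline{\it Exactly when must incompleteness come from a maximal subgroup?}
\medskip

\noindent We answer it for all large groups of composite order. On the way we
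prove that every incomplete set, whatever its size, is small when viewed in a
suitable cyclic quotient.

\emph{Notation.} We write $n=p_1\cdots p_t$ with primes
$p_1\le\dots\le p_t$. A character is a homomorphism
$\chi:G\to\mathbb R/\mathbb Z$, and $\|x\|$ is the distance from $x$ to the
nearest integer. The letters $c,C$ denote positive absolute constants, which
may change from line to line. Logarithms are natural, and $o(\cdot)$ refers
to $n\to\infty$.

\section{The characterization of incomplete sets}

Let $K(A):=\{g\mid S_A+g=S_A\}$ be the stabilizer of $S_A$. Note that
$K(B)\subset K(A)$ when $B\subset A$. Kneser's theorem says that if a sum
$X_1+\dots+X_r$ of non-empty sets has trivial stabilizer, then it has at least
$1+\sum(|X_i|-1)$ elements. Applying it to the sets $\{0,a\}$ in $G/K(A)$
gives the following.

\begin{fact}\label{kneser}
An incomplete sequence $A$ has at most $|G/K(A)|-2$ terms outside $K(A)$.
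\end{fact}

\begin{definition}
Following \cite{Vu}, a set $A$ is \emph{nice} if $S_{A\cap H}=H$ for some
subgroup $H$ of prime index. For composite $n$, let $\nu(G)$ be the largest
size of an incomplete subset of $G$ that is not nice.
\end{definition}

Gao, Hamidoune, Llad\'o and Serra \cite{GHLS} proved
$\nu(G)<n/(p_1+2)+p_1$ when $p_1\ge5$ and $n/p_1\ge15p_1$ is composite. The
main result of \cite{Vu} reads as follows.

\begin{theorem}[Vu]\label{vu}
For each $\delta>0$ there is $D$ such that $\nu(G)<(1+\delta)n/(p_1p_2)$
whenever $t\ge3$ and $p_1p_2\le D^{-1}\sqrt{n/\log n}$.
\end{theorem}

Soon afterwards DeVos, Goddyn, Mohar and \v S\'amal \cite{DGMS} proved that
$|S_A|\ge|A\setminus K(A)|^2/64$ for every set $A$. Hence
\begin{equation}\label{dgms}
|(A\cap L)\setminus K(A)|\le8\sqrt{|L|}\qquad\text{for every subgroup }L.
\end{equation}
Two applications give $\nu(G)\le n/(p_1p_2)+16\sqrt n$, which removes the
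logarithm from Theorem \ref{vu}. Griffiths \cite{Gr} replaced $1/64$ by
$1/4-o(1)$ when $|A\setminus K(A)|/|K(A)|\to\infty$. Balandraud, Girard,
Griffiths and Hamidoune \cite{BGGH} obtained an essentially exact bound for
symmetric sets with trivial $K(A)$ in groups of odd order, and conjectured
that symmetry and parity are not needed. For zero-sum-free sets, exact
results in large groups were recently found by Han, Liu and Zhong \cite{HLZ}.

To state our first theorem, set
$$f(h,m):=\min_{j=1,2,\dots}\Big(jh+\frac{m-2}{j}\Big),$$
and let $\gamma(2):=0$ and $\gamma(p):=2p-2$ for odd primes $p$. Define $M(G)$
to be the largest of the following numbers:
\begin{itemize}
\item $\lfloor f(n/m,m)\rfloor$, for each composite $m$ such that $Z_m$ is a
quotient of $G$;
\item $n/p_1^2+\gamma(p_1)$, if $Z_{p_1}\oplus Z_{p_1}$ is a quotient of $G$.
\end{itemize}

\begin{theorem}\label{main}
There is an absolute constant $n_0$ such that, for every abelian group $G$ of
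composite order $n\ge n_0$,
$$\nu(G)=\begin{cases}
p+\lfloor\sqrt{4p-7}\rfloor&\text{if }G=Z_p\oplus Z_p\text{ with $p$ prime},\\
M(G)&\text{otherwise.}\end{cases}$$
If $p_1p_2\le\sqrt n/17$, then $\nu(G)=M(G)$ without the assumption $n\ge n_0$.
\end{theorem}

\begin{remark} Here is what the formula gives in some cases.
\begin{itemize}
\item If $p_1p_2\le\sqrt n/17$, then
$$\nu(G)\le\frac n{p_1p_2}+p_1p_2-2,$$
with equality when $Z_{p_1p_2}$ is a quotient of $G$. This contains Theorem
\ref{vu}. In this range the proof is a short deduction from known results.
\item The main work concerns the remaining groups, where the term $16\sqrt n$
above is at least comparable to the answer. For instance, for large $n$,
$$\nu(Z_{p_1p_2})=\lfloor\sqrt{4n-7}\rfloor,\qquad\nu(Z_p^3)=3p-2.$$
For these groups the bound in \cite{Vu}, where it applies, is
$(5/6+\delta)n/p_1$.
\item Some authors exclude the empty sum. This does not affect the theorem
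when $p_1p_2\le\sqrt n/17$. Indeed, our extremal sets contain $0$, a nice
incomplete set of size above $M(G)$ has $|A\cap H|\ge9\sqrt n$ by
\eqref{dgms}, and any $3\sqrt n$ elements contain a non-empty zero-sum subset
\cite{Ol}.
\end{itemize}
\end{remark}

Below the threshold one needs a different description. Our second theorem
supplies one, with no assumption on $G$ or on $|A|$. For $n\ge2$ put
$$W(A):=\min_{\chi\ne0}\sum_{a\in A}\|\chi(a)\|.$$

\begin{theorem}\label{char}
Every incomplete set or sequence $A$ in an abelian group of order $n\ge2$
satisfies $W(A)\le C\log n$. For every large prime $n$ there is an incomplete
set $A\subset Z_n$ with $W(A)\ge c\log n$.
\end{theorem}

Conversely, $W(A)<1/2$ implies that $A$ is incomplete, since $\chi(S_A)$ then
lies in an arc of length less than $1/2$. So $W$ characterizes incompleteness
up to a logarithmic factor. The standard Fourier argument gives only
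$\sum\|\chi(a)\|^2=O(\log n)$, and hence $W(A)=O(\sqrt{|A|\log n})$.

The closest earlier results concern prime $n$. There $W(A)\le1+o(1)$ for
incomplete sets with $|A|\ge\sqrt{2n}$, by Deshouillers and Freiman
\cite{DF}; see also \cite{NSV}. Nguyen and Vu \cite{NV} obtained $W<1$ after
deleting $O(n^{6/13}\log^2n)$ elements from an incomplete set, and treated
long sequences in $Z_p^r$ in \cite{NV2}. The bounds for prime $n$ are smaller
than ours, but say nothing about sets of size below $n^{6/13}$.

Theorem \ref{char} is proved in Section 3. In Section 4 we use it to find a
long progression of cosets in $S_A$. Theorem \ref{main} follows in Section 5,
and Section 6 lists some open points.

\section{The existence of a small character}

We follow Erd\H os and Heilbronn \cite{EH} in measuring growth by
$$\lambda_X(a):=|(X+a)\setminus X|.$$
This function is subadditive in $a$, and $\lambda_X=\lambda_{G\setminus X}$.
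Theorem \ref{char} rests on the following isoperimetric inequality. Repeated
terms of $A$ are regarded as distinct indices throughout.

\begin{lemma}\label{iso}
For every sequence $A$ in $G$ and every $X\subset G$ with $1\le|X|\le n/2$,
$$\sum_{a\in A}\lambda_X(a)\ge c\,W(A)\,|X|\sqrt{\frac{\log(n/|X|)}{\log n}}.$$
\end{lemma}

We first reweight $A$ so that it behaves as if it had only $O(\log n)$ terms.
The next lemma is a weak form of the sparsification theorem of Basu, Kothari,
Meka and Tudose \cite{BKMT}, which builds on work of Reis and Rothvoss. We
include a direct proof. The use of character symmetry is the idea of
\cite{BKMT}.

\begin{lemma}\label{weights}
Given $u_a>0$ for $a\in A$, there are $\omega_a\ge0$ such that
$\sum\omega_a\|\chi(a)\|\ge W(A)$ for all $\chi\ne0$, and
$$\Big(\sum(\omega_au_a)^{2/3}\Big)^{3/2}\le C\sqrt{\log n}\,\sum u_a.$$
\end{lemma}

\begin{proof}[Proof of Lemma \ref{weights}]
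Call a non-negative vector $\omega$ \emph{admissible} if
$$\sum_a(\omega_a-1)(1-\cos2\pi\chi(a))\ge0\quad\text{for all }\chi.$$
Since $\|x\|=\frac2{\pi^2}\sum_{k\ge1\text{ odd}}k^{-2}(1-\cos2\pi kx)$, every
admissible vector has the first property. For $2/3\le\beta<1$ let
$\Lambda(\beta)$ be the minimum of $(\sum(\omega_au_a)^\beta)^{1/\beta}$ over
admissible $\omega$. Fix a minimizer and put $s_a:=(\omega_au_a)^\beta$. We
claim that for every non-empty $I\subset A$,
\begin{equation}\label{flat}
\sum_{a\in I}s_a\le D\max_{a\in I}s_a,\qquad D:=512(1-\beta)^{-2}\log n.
\end{equation}

Take independent uniform $\theta_a\in\mathbb R/\mathbb Z$, and set
$x_a:=\cos2\pi\theta_a$ and
$$F(\chi):=\sum_{a\in I}\omega_a\cos2\pi(\theta_a+\chi(a)).$$
The law of $F$ is invariant under translations of the character group. So $F$
attains its maximum at $0$ with probability at least $1/n$. In that event
$$\sum_{a\in I}\omega_ax_a(1-\cos2\pi\chi(a))
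=F(0)-\tfrac12(F(\chi)+F(-\chi))\ge0$$
for all $\chi$. Replacing $\omega_a$ by $\omega_a(1+x_a)$ on $I$ then
preserves admissibility, and minimality gives
$\sum_Is_a((1+x_a)^\beta-1)\ge0$.

By Taylor's theorem, $(1+x)^\beta\le1+\beta x-(1-\beta)x^2/8$ on $[-1,1]$.
Thus the independent variables $(1+x_a)^\beta-1\in[-1,1]$ have mean at most
$-(1-\beta)/16$. If the $s_a$ do not all vanish on $I$, Hoeffding's inequality
yields
$$\frac1n\le\exp\Big(-\frac{(1-\beta)^2(\sum_Is_a)^2}{512\sum_Is_a^2}\Big),$$
and \eqref{flat} follows.

List the positive $s_a$ as $s_1\ge s_2\ge\cdots$ and put
$T_i:=\sum_{k\ge i}s_k$, so that $T_i\le Ds_i$. For $0<\eta<1$,
$$\sum s_i^\eta\le D^{1-\eta}\sum s_iT_i^{\eta-1}
\le D^{1-\eta}\int_0^{T_1}x^{\eta-1}dx=D^{1-\eta}T_1^\eta/\eta.$$
For $2/3\le\beta'<\beta$, the choice $\eta=\beta'/\beta$ gives
$$\Lambda(\beta')\le(\beta/\beta')^{3/2}D^{1/\beta'-1/\beta}\Lambda(\beta).$$
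Iterate this along $\beta_k:=1/(1+2^{-k})$, $k\ge1$. The vector
$\omega\equiv1$ shows that $\limsup\Lambda(\beta_k)\le\sum u_a$. Therefore
$$\Lambda(2/3)\le(3/2)^{3/2}\prod_{k\ge1}(C4^k\log n)^{2^{-k-1}}\sum u_a
\le C\sqrt{\log n}\,\sum u_a.$$
\end{proof}

\begin{proof}[Proof of Lemma \ref{iso}]
We may assume $W(A)>0$. Put $\alpha:=|X|/n$, take any
$u_a>\lambda_X(a)/|X|$, and let $\omega$ be given by Lemma \ref{weights}. Set
$v_a:=\omega_au_a$ and $\Phi:=\sum v_a^{2/3}>0$.

Choose a character $\chi$ with probability
$|\sum_{x\in X}e^{2\pi i\chi(x)}|^2/(n|X|)$. Each of these probabilities is at
most $\alpha$. By Parseval's identity and subadditivity,
$$\E(1-\cos2\pi k\chi(a))=\lambda_X(ka)/|X|\le ku_a\qquad(k\ge1).$$
If $0<s\le\|x\|$, the average of $1-\cos2\pi kx$ over
$1\le k\le\lceil1/s\rceil$ is at least $1/2$. Hence
$\Prob(\|\chi(a)\|\ge s)\le(\lceil1/s\rceil+1)u_a\le2u_a/s$ for $s\le1/2$.
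Represent $\chi(a)$ in $(-1/2,1/2]$ and let $Y_a:=\omega_a\chi(a)$. Then
$$\Prob(|Y_a|\ge y)\le2v_a/y\quad(y>0),\qquad\text{and so}\qquad
\E|Y_a|^{2/3}\le5v_a^{2/3}.$$
By Markov's inequality, the event $\mathcal E$ that
$\sum|Y_a|^{2/3}\le20\Phi$ has probability at least $3/4$.

Define $\tau$ by $\tau^{2/3}=100\Phi/\log(1/\alpha)$, and let $\xi_a$ be
$Y_a/\tau$ rounded towards zero. We bound the entropy of $\xi_a$ in terms of
$\rho:=v_a/\tau$, which we may assume positive. Gibbs' inequality, with weight
$1$ at $0$ and weight $\rho/k^2$ at each integer $k\ne0$, gives
\begin{align*}
\Ent(\xi_a)&\le\log(1+4\rho)+\Prob(\xi_a\ne0)\log(1/\rho)
+2\,\E\log\max\{1,|\xi_a|\}\\
&\le(4+6+15)\rho^{2/3}.
\end{align*}
Here we used $\Prob(\xi_a\ne0)\le2\rho$, $\log(1/\rho)\le3\rho^{-1/3}$ and
$2\log y\le3y^{2/3}$. So the vector $\xi=(\xi_a)$ satisfies
$\Ent(\xi)\le25\Phi\tau^{-2/3}=\frac14\log(1/\alpha)$.

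If $\chi\mapsto\xi$ were injective on $\mathcal E$, then, as $\alpha\le1/2$,
$$\Ent(\xi)\ge\Prob(\mathcal E)\Ent(\chi\mid\mathcal E)
\ge\tfrac34\log\tfrac3{4\alpha}\ge\tfrac38\log\tfrac1\alpha,$$
a contradiction. Thus two different characters $\chi,\chi'\in\mathcal E$ have
the same $\xi$. Since
$|Y_a-\tau\xi_a|\le\min\{|Y_a|,\tau\}\le\tau^{1/3}|Y_a|^{2/3}$, we obtain
$$W(A)\le\sum\omega_a\|(\chi-\chi')(a)\|\le40\tau^{1/3}\Phi
=\frac{400\,\Phi^{3/2}}{\sqrt{\log(1/\alpha)}}
\le C\sqrt{\frac{\log n}{\log(1/\alpha)}}\sum u_a.$$
Finally let $u_a$ decrease to $\lambda_X(a)/|X|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{char}]
Let $A$ be incomplete with $N$ terms. We may assume that
$W:=W(A)\ge16\log2n$. For $1\le i<n$ put $i^*:=\min\{i,n-i\}$ and
$$g(i):=i^*\sqrt{\log(n/i^*)/\log n}.$$
Define $\Psi(X):=\sum_{1\le i<|X|}1/g(i)$. The function $x\sqrt{\log(n/x)}$
increases on $(0,n/2]$, and comparison with an integral gives
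$\Psi\le2+4\log n$. Let $\emptyset\ne X\ne G$. If
$|X|\le i<|X|+\lambda_X(a)$, then $i^*\le2|X|^*$ and so $g(i)\le2g(|X|)$. Hence
$$\Psi(X+\{0,a\})-\Psi(X)\ge\frac{\lambda_X(a)}{2g(|X|)}.$$

Order $A$ uniformly at random. Let $X_k$ be the set of subset sums of the
first $k$ terms, and let $A_k$ consist of the other terms. Always $X_k\ne G$.
Given the first $k$ terms, the next one is uniform in $A_k$. Applying Lemma
\ref{iso} to $A_k$ and to $X_k$ or its complement, we get
$$\E\big(\Psi(X_{k+1})-\Psi(X_k)\big)\ge c\,\E W(A_k)/N.$$
For $k\le N/2$ and $\chi\ne0$, the sum $\sum_{a\in A_k}\|\chi(a)\|$ has mean
at least $W/2$. By Chernoff's bound, which holds for sampling without
replacement \cite{Ho}, it is below $W/4$ with probability at most
$e^{-W/16}\le1/(2n)$. Thus $\E W(A_k)\ge W/8$. Summing over $0\le k\le N/2$
gives $cW\le2+4\log n$, as required.

For the lower bound let $n$ be a large prime, and choose
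$k:=\lfloor\log_2n\rfloor$ independent uniform elements of $Z_n$. They are
distinct with probability $1-o(1)$, and form an incomplete set $A$ since
$2^k<n$. For $\chi\ne0$ we have $\E e^{-16\|\chi(a)\|}\le1/n+1/8\le1/4$.
Therefore $\Prob(W(A)\le k/32)\le ne^{k/2}4^{-k}=o(1)$.
\end{proof}

\section{The existence of a long slab in $S_A$}

Let $G'$ be a subgroup of $G$ and let $\phi:G'\to Z_m$ be a surjective
homomorphism whose kernel $H$ has order $h$. The \emph{weight} of $a\in G'$ is
$w(a):=m\|\phi(a)/m\|$, and $w(B)$ is the total weight of a set $B$. A
\emph{slab of length $\ell$} is a translate of $\phi^{-1}(\{1,\dots,\ell\})$.
The following is immediate.

\begin{fact}\label{extend}
If $X$ contains a slab of length $\ell\ge w(a)$, then $X+\{0,a\}$ contains a
slab of length $\ell+w(a)$.
\end{fact}

For $x\ge0$ the minimum of $jh+x/j$ over positive integers $j$ is attained
when $hj(j-1)\le x\le hj(j+1)$. For this $j$ we have $|jh-x/j|\le h$, and so
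\begin{equation}\label{min}
2\sqrt{hx}\le\min_j(jh+x/j)\le\sqrt{4hx+h^2}.
\end{equation}
At most $2h$ elements have any given weight. So a set $B\subset G'\setminus H$
satisfies $w(B)\ge j|B|-hj(j-1)$ for every $j\ge1$. Together with \eqref{min},
this gives
\begin{equation}\label{count}
|B|+h\le jh+w(B)/j\qquad\text{and}\qquad|B|+h\le\sqrt{4hw(B)+h^2}.
\end{equation}

It is convenient to work in the group
$$\Gamma:=\{(x,k)\in G'\times\mathbb Z\mid\phi(x)=k\bmod m\}.$$
We call $k$ the \emph{height} of $(x,k)$. There are $h$ elements of each
height. The \emph{lift} of $a$ is $(\pm a,w(a))$, with a sign chosen so that
it lies in $\Gamma$. The lifts of a set $B$ form a sequence in which no value
occurs more than twice. Changing signs only translates the subset sums, so the
subset sums of this sequence project onto a translate of $S_B$.

\begin{lemma}\label{slab}
Let $n$ be large, $A\subset G$ and $K=K(A)$. Suppose that $|K|\le\sqrt n$ and
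$|A\setminus K|\ge\sqrt n/2$. Then there are $\phi:G'\to Z_m$ as above, with
$K\subset H$ and $h\le n^{0.51}$, and a set $A_1\subset A\cap G'$ with
$|A\setminus(K\cup A_1)|=o(\sqrt n)$, such that $S_{A_1}+K$ contains a slab of
length $\ell\ge1$, where
$$w(A_1)-o(n/h)\le\ell<m.$$
\end{lemma}

After the first step, the proof uses familiar devices. Sums with many disjoint
representations appear in \cite{Vu}. For covering the residues modulo an
element and then lengthening an interval, compare \cite{CFP} and \cite{HLZ}.

\begin{proof}[Proof of Lemma \ref{slab}]
Let $L\supset K$ be a subgroup with $|L|>n^{0.51}$, initially $G$. The image
of $A\cap L$ in $L/K$ is an incomplete sequence, since otherwise $L$ would
stabilize $S_A=S_A+K$. Theorem \ref{char} gives a surjection
$\phi_0:L\to Z_{m_0}$, with $m_0\ge2$ and kernel $H_0\supset K$, for which
$A\cap L$ has weight at most $Cm_0\log n$. If $|H_0|>n^{0.51}$, replace $L$ by
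$H_0$ and repeat. This discards at most $Cm_0\log n$ elements of $A$. The
indices $m_0$ in these replacements have product at most $n^{0.49}$, so
$O(n^{0.49}\log n)$ elements are discarded in all.

When the process stops, put $R:=n^{0.51}/|H_0|\ge1$. At most
$Cn^{0.49}\log n$ elements of $A\cap L$ have $\phi_0$-weight above $R$, and
$|(A\cap H_0)\setminus K|\le8n^{0.255}$ by \eqref{dgms}. So the set $B$ of
elements of $A\cap L$ with $\phi_0$-weight in $[1,R]$ contains all but
$o(\sqrt n)$ elements of $A\setminus K$.

Lift $B$ to the group $\Gamma$ associated with $\phi_0$. The lifts take at
least $\sqrt n/6$ values, and their pairwise sums take at most $2n^{0.51}$
values. Hence some $d\in\Gamma$ is the sum of $cn^{0.49}$ disjoint pairs of
distinct values. Let $\delta\le2R$ be the height of $d$. The group
$Q:=\Gamma/\langle d\rangle$ has order $\delta|H_0|\le2n^{0.51}$. The members
of our pairs have heights in $[1,\delta)$, so they remain distinct in $Q$. In
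particular $\delta\ge cn^{-0.02}R$.

Let $Q'$ be a minimal subgroup of $Q$ such that at most
$n^{0.3}\log_2|Q/Q'|$ of the lifts fall outside it; $Q$ itself has this
property. Let $A_1\subset B$ correspond to the lifts falling in $Q'$. Then
$|B\setminus A_1|=O(n^{0.3}\log n)$, so most of our pairs come from $A_1$. By
minimality, each proper subgroup of $Q'$ misses more than $n^{0.3}$ lifts from
$A_1$.

We next choose a sequence $T$ of at most $2n^{0.26}$ of these lifts whose
subset sums cover $Q'$. Start with $\lceil n^{0.26}\rceil$ terms that are
distinct in $Q'$. By \eqref{dgms}, the stabilizer of their subset sums in $Q'$
has order at least $n^{0.26}/2$, and thus index $i\le4n^{0.25}$. As long as
$i>1$, add $i$ unused terms lying outside the stabilizer. By Fact \ref{kneser}
the stabilizer grows, so its index at least halves. At most $8n^{0.25}$ terms
are added in total, so unused terms are always available.

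Let $A_0\subset A_1$ correspond to $T$ together with
$r:=\lceil n^{0.3}\rceil$ of our pairs, disjoint from $T$. Let $\Gamma'$ be
the preimage of $Q'$ in $\Gamma$. Every $y\in\Gamma'$ is a subset sum of $T$
plus a multiple $kd$. If the height of $y$ lies in $[|T|R,r\delta]$, then
$0\le k\le r$, so $y$ is a subset sum of the lifts of $A_0$. This range of
heights has length at least $R$, because $r\delta\ge cn^{0.28}R$.

Put $\Gamma'':=\Gamma'+(K\times\{0\})$. Its heights form a group $e\mathbb Z$
with $1\le e\le R$. Let $G'$ be its projection to $G$. The kernel of the
projection is $\{0\}\times em\mathbb Z$ for some $m\ge1$. Thus
$$\phi(x):=k/e\bmod m\qquad\text{for }(x,k)\in\Gamma''$$
defines a surjection $G'\to Z_m$, whose kernel satisfies
$K\subset H\subset H_0$. With respect to $\phi$, the set $S_{A_0}+K$ contains
a slab of length $\lfloor R/e\rfloor$, and all weights in $A_1$ are at most
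$\lfloor R/e\rfloor$. By Fact \ref{extend}, $S_{A_1}+K$ contains a slab of
length $\ell\ge\max\{1,w(A_1)-|A_0|R\}$, and $|A_0|R=O(n^{0.81}/h)$. If
$\ell\ge m$, then $S_{A_1}+K=G'$ and so $G'\subset K$. This is impossible, as
$A_1$ is non-empty and disjoint from $K$.
\end{proof}

\begin{corollary}\label{cor}
Let $n$ be large, $A\subset G$ and $K=K(A)$, with $|K|\le\sqrt n$. Suppose
that $|A|\ge1.9\sqrt n$, or that $G=Z_p^2$, $K=\{0\}$ and $|A|\ge p$. Then
there is a surjection $\phi:G\to Z_m$ with $m\ge2$, $K\subset H$,
$h\le n^{0.51}$ and $w(A)\le(1+o(1))m$.
\end{corollary}

\begin{proof}
Apply Lemma \ref{slab}. By \eqref{dgms},
$N:=|A_1\setminus H|=|A\setminus K|-o(\sqrt n)$ and $N\le8\sqrt n$. By
\eqref{count}, the slab has $h\ell\ge N(N+2h)/4-o(n)$ elements. In the first
case $h\ge|K|$, so
$$N(N+2h)\ge|A\cup K|^2-|K|^2-o(n)\ge2.6n.$$
In the second case \eqref{dgms} excludes $|G'|\le p$. So $h=p$, and again
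$N(N+2h)\ge2.6n$.

The slab therefore has more than $n/2$ elements, which forces $G'=G$ and
$\ell>m/2$. Now Fact \ref{extend} applies to every element of
$A\setminus A_1$. So $S_A$ contains a slab of length $w(A)-o(m)$, and this
length is less than $m$ because $S_A\ne G$.
\end{proof}

\section{Proof of Theorem \ref{main}}

A \emph{line} or \emph{plane} in $Z_p^r$ means a subgroup of order $p$ or
$p^2$. We use the following theorem of Peng \cite{Pe}.

\begin{theorem}\label{peng}
A sequence of $2p-1$ non-zero elements of $Z_p^2$ with at most $p-1$ terms on
each line is complete.
\end{theorem}

We also need a lower bound on $M(G)$. If $q$ is prime, $p_1q\mid n$ and
$n/(p_1q)\ge q$, then
\begin{equation}\label{M}
M(G)\ge\frac n{p_1q}+\gamma(q).
\end{equation}
Indeed, $G$ has a quotient of order $p_1q$. If this quotient is not cyclic,
\eqref{M} holds by definition. If it is cyclic, then $f(h,p_1q)\ge h+2q-2$ for
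$h\ge q$, as one sees by considering $j=1$, $j=2$ and $j\ge3$.

We prove the upper bound first. Until further notice $G$ is not of the form
$Z_p^2$, and we suppose that $A$ is incomplete, not nice, and $|A|>M(G)$. Put
$K:=K(A)$.

\begin{fact}\label{quot}
$G/K$ is not of the form $Z_q^2$ with $q$ prime. If $G/K$ is cyclic of
composite order, then $|K|<\sqrt n$.
\end{fact}

\begin{proof}
Suppose $G/K=Z_q^2$, so that $t\ge3$. The subset sums of the image of
$A\setminus K$ have trivial stabilizer. By Fact \ref{kneser}, this sequence
has at most $q-2$ terms on each line. It is empty if $q=2$, and has at most
$2q-2$ terms otherwise, by Theorem \ref{peng}. So $|A|\le n/q^2+\gamma(q)$,
contrary to \eqref{M}. If $G/K=Z_m$ with $m$ composite and $|K|\ge m$, then
Fact \ref{kneser} gives $|A|\le|K|+m-2=f(|K|,m)\le M(G)$.
\end{proof}

\subsection*{The range $p_1p_2\le\sqrt n/17$}
Here $|A|>n/(p_1p_2)\ge17\sqrt n$ by \eqref{M}. If $|G/K|$ is composite, put
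$K_1:=K$. If it is a prime $q$, put $K_1:=K(A\cap K)$, which is a proper
subgroup of $K$ because $A$ is not nice. In both cases $m:=|G/K_1|$ is
composite. Using \eqref{dgms} and Fact \ref{kneser} at most twice each, we get
$$|A\setminus K_1|\le\min\{16\sqrt n,m-2\}.$$
So $|K_1|>\sqrt n>m$ and $n/(p_1p_2)<|A|<2n/m$. Thus $m<2p_1p_2$, and $m$ is a
product of exactly two primes. Fact \ref{quot} now excludes $K_1=K$. Hence
$m=qq'$ with $q'$ prime, and
$$|A|\le n/(qq')+(q-2)+(q'-2).$$
This contradicts \eqref{M} for the prime $\max\{q,q'\}$.

\subsection*{Reductions in the remaining range}
From now on $p_1p_2>\sqrt n/17$, and we argue along a sequence of supposed
counterexamples with $n\to\infty$. Then $t\le4$ and $p_2\to\infty$. If $t=4$,
then also $p_4<289p_1$. If the exponent of $G$ is composite, then $G$ has a
cyclic quotient of composite order $m$, and $f(n/m,m)\ge2\sqrt n-2$. So in
that case
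\begin{equation}\label{big}
|A|>2\sqrt n-2.
\end{equation}

\begin{fact}\label{small}
If $t\ge3$, then $|G/K|$ is not prime. In all cases $|K|\le\sqrt n$.
\end{fact}

\begin{proof}
Suppose $|G/K|=q$ is prime. Then $A\cap K$ is incomplete in $K$, and
$|A\setminus K|\le q-2$. If $t\ge3$, let $p$ be the least prime factor of
$|K|$. Theorem \ref{old} gives
$$|A|\le n/(pq)+p+q-3.$$
For $t=3$ the right side is $p_1+p_2+p_3-3$, contradicting \eqref{M} for
$p_2$. For $t=4$ we contradict \eqref{M} for $\max\{p,q\}$.

Now suppose $|K|>\sqrt n$. If $t=2$, then $G$ is cyclic and $|K|\le n/2$ is
prime. So $|A|\le2\sqrt{|K|}+n/|K|\le1.5\sqrt n$, contrary to \eqref{big}. If
$t\ge3$, then $|G/K|$ has at least three prime factors, by the first part and
Fact \ref{quot}. Hence $|K|=O(n^{1/4})$, a contradiction.
\end{proof}

\subsection*{Groups of composite exponent}
Apply Corollary \ref{cor}, and write $N:=|A\setminus H|$ and
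$\Omega:=w(A)\le(1+o(1))m$.

\begin{lemma}\label{exact}
If $H=K$, then $N+h\le f(h,m)$. If $H\ne K$, then $h=o(\sqrt n)$ and
$N+h\le f(h,m)+1/40$.
\end{lemma}

Let us first see how the lemma finishes this case. We have
$|A|=N+h-|H\setminus A|$. If $H\ne K$, then $H\not\subset A$, since otherwise
$H$ would stabilize $S_A$. So in both cases $|A|\le f(h,m)$, and $m$ must be
prime.

Suppose $t\ge3$. Then $H\ne K$ by Fact \ref{small}, so $m/\sqrt n\to\infty$.
But $m\le p_t\le n/(p_1p_2)<17\sqrt n$. Hence $t=2$, the group $G$ is cyclic,
and $h\le\sqrt n$ is prime. As $A$ is not nice, $|A\cap H|\le s_h\le2h/3$. By
\eqref{min}, $f(h,m)\le2\sqrt n+h/4$. Therefore
$$|A|\le2\sqrt n-\frac h{12}+\frac1{40}<2\sqrt{n-2}\le f(1,n),$$
which contradicts $|A|>M(G)$.

\begin{proof}[Proof of Lemma \ref{exact}]
Suppose $H=K$. List the weights of the elements of $A\setminus H$ in
increasing order, and deal them cyclically into $2h$ classes. No weight occurs
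more than $2h$ times, so each class consists of distinct positive integers.
The totals of any two classes differ by at most the largest weight, hence by
at most $m/2$. So each total is at most $\Omega/2+m/4<m$.

A set of $k$ distinct positive integers has at least $1+k(k+1)/2$ subset sums.
For our classes these sums remain distinct modulo $m$. The sum of the $2h$
resulting subsets of $Z_m$ is a translate of $\phi(S_A)$, which has trivial
stabilizer. If the classes have sizes $k_i$, Kneser's theorem gives, for every
integer $j\ge1$,
$$m-2\ge\sum_{i=1}^{2h}\frac{k_i(k_i+1)}2
\ge\sum_{i=1}^{2h}\Big(jk_i-\frac{j(j-1)}2\Big)=jN-hj(j-1).$$
This says that $N+h\le f(h,m)$.

Suppose $H\ne K$, and put $x:=h/\sqrt n$. By \eqref{dgms},
$$|A\cap H|\le|K|+o(\sqrt n)\le\min\{h/2,\sqrt n\}+o(\sqrt n).$$
Together with \eqref{count} and \eqref{big}, this gives
$$2-o(1)\le\sqrt{4+x^2}-x+\min\{x/2,1\}.$$
The right side is at most $2-\min\{x,2\}/12$, so $x=o(1)$. Put
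$J:=\sqrt n/h$. Then $J\to\infty$, $m=hJ^2$ and $N\ge(2-o(1))hJ$.

Lift $A\setminus H$ to $\Gamma$. The sum of $J-w(a)$ over $A\setminus H$ is
$JN-\Omega\ge(1-o(1))m$. Two copies of every element of height in $[1,J]$
would contribute only $(1+o(1))m$, and greater heights contribute negatively.
So for each fixed $\epsilon>0$, all but $o(\sqrt n)$ elements of height in
$[1,(1-\epsilon)J]$ occur twice among the lifts. Letting $\epsilon\to0$, the
same holds for heights in $[1,J]$.

Reserve one copy of each value of height at most $0.9J$. Let $y\in\Gamma$ have
height in $[0.01J,1.01J]$. There are at least $\sqrt n/200$ elements $z$ such
that $z$ and $y-z$ both have height in $[1,0.9J]$. At most $h=o(\sqrt n)$ of
them satisfy $2z=y$. Hence $y$ is a sum of two different reserved terms.

The unreserved terms of height at most $J$ have total height
$$(2-0.81-o(1))m/2>\Omega/2.$$
Given $y$ of height in $[0.01J,\Omega/2]$, we can subtract such terms one at a
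time until the height lies in $[0.01J,1.01J]$. So $y$ is a subset sum of the
lifts. Passing to complementary subsets, we get every element of height in
$[0.01J,\Omega-0.01J]$. As $A$ is incomplete, this interval contains fewer
than $m$ integers, and so $\Omega\le m+J/50$.

The integer $j$ attaining $f(h,m)$ is $(1+o(1))J$. By \eqref{count},
$$N+h\le f(h,m)+(J/50+2)/j\le f(h,m)+1/40.$$
\end{proof}

Only $Z_p^4$, $Z_p^2$ and $Z_p^3$ remain, and we treat them in this order.

\subsection*{The group $Z_p^4$}
Facts \ref{quot} and \ref{small} give $|K|\le p$. So $A\cap L$ is incomplete
in $L$ for every subgroup $L$ of order above $p$. By Theorem \ref{char}, all
but $O(p\log p)$ elements of $A\cap L$ lie in a subgroup of index $p$ in $L$.
Three applications give $|A|=O(p\log p)$, whereas $M(G)>p^2$.

\subsection*{The group $Z_p^2$}
Let $A$ be incomplete and not nice, with $|A|>p+s_p$. Each line contains at
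most $s_p$ elements of $A$, so $K(A)$ is trivial by Fact \ref{kneser}. Apply
Corollary \ref{cor}. Then $H$ is a line and
$$p+1\le|A\setminus H|\le\Omega:=w(A)\le(1+o(1))p.$$
So $(1-o(1))p$ of the lifts have height one. Choose among them a set $V$ of
$\lceil0.4p\rceil$ distinct values. By Theorem \ref{old}, sums of three
distinct elements of $V$ give every element of height $3$. More than
$\Omega/2$ terms of height one are left. Adding these and taking complements,
we obtain all elements of heights $3,\dots,\Omega-3$.

Incompleteness forces $\Omega\le p+4$, and hence $|A\cap H|\ge s_p-3$. By
Theorem \ref{old}, $|S_{A\cap H}|\ge(1-o(1))p>p-|V|$. So by the pigeonhole
principle the subset sums of the lifts of $A$ include every element of height
$1$, using one term of $V$ and terms of height zero. Height $2$ follows by
adding a further term, and heights $\Omega-1$ and $\Omega-2$ by taking
complements. We have covered $\Omega-1\ge p$ consecutive heights, so $A$ is
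complete. This contradiction proves $\nu(Z_p^2)\le p+s_p$.

\subsection*{The group $Z_p^3$}
Here $|A|\ge3p-1$, and $K$ is trivial by Facts \ref{quot} and \ref{small}. So
$A$ has at most $s_p$ elements on each line. By the previous case, it has at
most $p+s_p$ elements on each plane.

We claim that if $r\le3$ and $D\subset Z_p^r$ has $p^{1-o(1)}$ elements, then
$S_D$ contains a coset of a line (compare \cite{NV2}). We use induction on
$r$. For $r=0$ there is no such set, and for complete $D$ the claim is clear.
If $D$ is incomplete, Theorem \ref{char} gives a non-zero linear form that
takes only $p^{o(1)}$ values on half of $D$. It is therefore constant on a
subset of size $p^{1-o(1)}$. In this subset choose greedily $p^{1-o(1)}$
disjoint pairs with distinct differences. The differences form a set $D'$ in a
copy of $Z_p^{r-1}$, and $S_D$ contains a translate of $S_{D'}$. The claim
follows.

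Take $T\subset A$ with $|T|=\lfloor p/2\rfloor$, and a line $L$ such that
$S_T$ contains a coset of $L$. The image of $A\setminus(T\cup L)$ in $G/L$ is
incomplete and has at least $2p-1$ terms. By Theorem \ref{peng}, at least $p$
of them lie on one line $P/L$, and their subset sums cover it by Fact
\ref{kneser}. So $S_{T\cup(A\cap P)}$ contains a coset of the plane $P$. By
Fact \ref{kneser} again, at most $p-2$ elements of $A$ lie outside $T\cup P$.
Thus
$$|A|\le p/2+(p+s_p)+(p-2)<3p-1,$$
a contradiction. The upper bound is now proved for all groups.

\medskip
Two examples show that the bounds are attained.

\medskip
\emph{Example 1.} Let $\phi:G\to Z_m$ be onto, with $m$ composite and kernel
$H$ of order $h$. Let $j\ge1$ be least with $m-2\le hj(j+1)$. Then
$j(j-1)\le m-3$, so $j<m/2$. Let $A$ consist of all elements of weight below
$j$, together with $\lfloor(m-2-hj(j-1))/j\rfloor\le2h$ elements of weight
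$j$. Then
$$|A|=\lfloor f(h,m)\rfloor\qquad\text{and}\qquad w(A)\le m-2.$$
Since $|\phi(S_A)|\le w(A)+1<m$, the set $A$ is incomplete.

Suppose $S_{A\cap L}=L$ for a subgroup $L$ of prime index $q$. Then
$\phi(L)\ne Z_m$, so $q\mid m$ and $L=\phi^{-1}(qZ_m)$. If $j<q$, then
$A\cap L=H\ne L$. If $j\ge q$, then $w(A\setminus L)\ge2(q-1)\ge q$, so
$$|\phi(S_{A\cap L})|\le1+(m-2-q)/q<m/q.$$
Both cases are impossible, so $A$ is not nice.

\medskip
\emph{Example 2.} Let $p=p_1$ and $t\ge3$, and let $G$ map onto $Z_p^2$ with
kernel $H$. Then $|H|\ge p$. For $p=2$ take $A=H$. For odd $p$, add to $H$ one
element above each $(1,y)$, $y\in Z_p$, and $p-2$ elements above $(0,1)$. In
both cases $|A|=n/p^2+\gamma(p)$.

For odd $p$, a subset sum with first coordinate zero uses none or all of the
points $(1,y)$, and these add up to zero. So $(0,-1)$ is missed. Each line
other than $\{0\}\times Z_p$ carries only one non-zero term. Hence $A$ is
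incomplete and not nice, and the same is clear for $p=2$.

In $Z_p^2$ itself take $(\{1\}\times Z_p)\cup(\{0\}\times B)$, where $B$
consists of the first $s_p$ terms of $0,1,-1,2,-2,\dots$. The total weight of
$B$ is $\lfloor s_p^2/4\rfloor\le p-2$, so $B$ is incomplete in $Z_p$. The
same argument shows that this set of size $p+s_p$ is incomplete and not nice.
This finishes the proof of Theorem \ref{main}.

\section{Concluding remarks}

We have not computed $n_0$. Theorem \ref{main} leaves $\nu(G)$ undetermined
for finitely many groups, all with $p_1p_2>\sqrt n/17$.

The logarithm in Theorem \ref{char} is needed even for very large sets. Take
the random set in $Z_p$ from Section 3, and adjoin to it the whole of $H$ in
$Z_p\oplus H$, where $|H|=p^r$ and $r$ is fixed. A character that is
non-trivial on $H$ contributes at least $|H|/5$. So we obtain an incomplete
set of size at least $n^{r/(r+1)}$ with $W\ge c_r\log n$. On the other hand,
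Corollary \ref{cor} gives $W(A)\le1+o(1)$ when $|A|\ge1.9\sqrt n$ and
$|K(A)|\le\sqrt n$. It would be interesting to know whether $W(A)$ is bounded
in terms of $\epsilon$ when $|A|\ge n^\epsilon$ and $K(A)$ is trivial.

\begin{thebibliography}{99}
\bibitem{BGGH} \'E. Balandraud, B. Girard, S. Griffiths and Y. O. Hamidoune,
Subset sums in abelian groups, arXiv:1112.1929.
\bibitem{BKMT} A. Basu, P. K. Kothari, R. Meka and S. Tudose, Optimal
sparsifiers for abelian Cayley graphs, arXiv:2607.08261.
\bibitem{CFP} D. Conlon, J. Fox and H. T. Pham, Subset sums, completeness and
colorings, preprint (2021).
\bibitem{DF} J.-M. Deshouillers and G. A. Freiman, When subset-sums do not
cover all the residues modulo $p$, J. Number Theory 104 (2004), 255--262.
\bibitem{DGMS} M. DeVos, L. Goddyn, B. Mohar and R. \v S\'amal, A quadratic
lower bound for subset sums, Acta Arith. 129 (2007); arXiv:math/0612045.
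\bibitem{DH} J. A. Dias da Silva and Y. O. Hamidoune, Cyclic spaces for
Grassmann derivatives and additive theory, Bull. London Math. Soc. 26 (1994),
140--146.
\bibitem{EH} P. Erd\H os and H. Heilbronn, On the addition of residue classes
mod $p$, Acta Arith. 9 (1964), 149--159.
\bibitem{FGG} M. Freeze, W. Gao and A. Geroldinger, The critical number of
finite abelian groups, J. Number Theory 129 (2009), 2766--2777.
\bibitem{GHLS} W. Gao, Y. O. Hamidoune, A. Llad\'o and O. Serra, Covering a
finite abelian group by subset sums, Combinatorica 23 (2003), 599--611.
\bibitem{Gr} S. Griffiths, Asymptotically tight bounds on subset sums,
arXiv:0806.0092.
\bibitem{HLZ} D. Han, C. Liu and Q. Zhong, Zero-sum free subset sums and Olson
constants, arXiv:2612.03591.
\bibitem{Ho} W. Hoeffding, Probability inequalities for sums of bounded random
variables, J. Amer. Statist. Assoc. 58 (1963), 13--30.
\bibitem{NSV} H. H. Nguyen, E. Szemer\'edi and V. H. Vu, Subset sums modulo a
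prime, Acta Arith. 131 (2008), 303--316.
\bibitem{NV} H. H. Nguyen and V. H. Vu, Classification theorems for sumsets
modulo a prime, arXiv:0811.1310.
\bibitem{NV2} H. H. Nguyen and V. H. Vu, A characterization of incomplete
sequences in $F_p^d$, arXiv:1112.0754.
\bibitem{Ol} J. E. Olson, Sums of sets of group elements, Acta Arith. 28
(1975), 147--156.
\bibitem{Pe} C. Peng, Addition theorems in elementary abelian groups I,
J. Number Theory 27 (1987), 46--57.
\bibitem{Vu} V. H. Vu, Structure of large incomplete sets in abelian groups,
Combinatorica 30 (2010), 225--237; arXiv:math/0610158.
\end{thebibliography}
\end{document}
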